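\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{knownthm}{Theorem}
\renewcommand{\theknownthm}{\Alph{knownthm}}
\newtheorem{knownlem}[knownthm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\MTA}{\textnormal{MTA}}

\title[Moser--Trudinger--Adams Inequalities without Boundary Conditions]{Sharp Moser--Trudinger--Adams Inequalities without Boundary Conditions on Euclidean Spaces and Step-Two Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sharp Moser--Trudinger inequality without boundary conditions is due to Chang and Yang and to Cianchi, and concerns first derivatives on Euclidean domains. We determine the sharp exponent for derivatives of every order, on $\R^n$ and on all Carnot groups of step two, both in the interior and for traces. It is given by the least energy of a logarithmic singularity on a tangent cone of the domain. On $\R^n$ the inequality holds at the sharp exponent for every bounded $C^{1,\beta}$ domain, and we compute the exponent in closed form when $n$ is twice the order. For $W^{2,2}(\Omega)$ with $\Omega\subset\R^4$ it equals $12\pi^2$, which is less than half of Adams' constant $32\pi^2$. On the Heisenberg group the first order exponent is always smaller than the value suggested by the Euclidean theory, and it can depend on the curvature of the boundary at characteristic points. There the inequality holds at the sharp exponent for all real analytic domains, but fails for some $C^\infty$ domains.
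\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec1}
At the critical Sobolev exponent, the best constant of exponential integrability is decided by the cheapest way of building a logarithmic peak. When no boundary condition is imposed, the cheapest peaks sit on the boundary. We first review what is known about them.

\subsection{Free Boundary Values: Background and Classical Results}
Let $\Omega\subset\R^n$ be bounded and let $\omega_{n-1}=|\mathbb S^{n-1}|$. Moser \cite{Moser} found the sharp exponent $n\omega_{n-1}^{1/(n-1)}$ for $W^{1,n}_0(\Omega)$, and Adams \cite{Adams} found it for $W_0^{m,n/m}(\Omega)$, $1\le m<n$. Adams measures derivatives by powers of the Laplacian. The version with the full tensor of $m$-th derivatives is due to Shafrir and Spector \cite{SS}. For $m=1$, dropping the boundary condition replaces the sphere by a hemisphere.

\begin{knownthm}[Chang--Yang \cite{CY}, Cianchi \cite{Ci05}]\label{thmA}
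Let $\Omega\subset\R^n$ be a bounded domain of class $C^{1,\beta}$. The supremum of $\int_\Omega\exp(\alpha|u|^{n/(n-1)})\dd x$ over $u\in W^{1,n}(\Omega)$ with $\|\nabla u\|_n\le1$ and $\int_\Omega u=0$ is finite if and only if $\alpha\le n(\omega_{n-1}/2)^{1/(n-1)}$.
\end{knownthm}

The ball was also treated by Leckband \cite{Le}, and boundary traces by Li and Liu \cite{LiLiu} and Cianchi \cite{Ci08}. Fontana and Morpurgo \cite{FM} pointed out that such results were confined to $m=1$. They proved a sharp second order inequality on the ball for functions orthogonal to all harmonic functions. Chen, Lu and Zhu \cite{CLZ} proved a sharp second order trace inequality in $\R^4$ under the condition $\partial u/\partial\nu=0$. Both results concern subspaces of infinite codimension. To our knowledge, the following question has remained open:
\[\textit{What is the sharp form of Adams' inequality on the whole space $W^{m,n/m}(\Omega)$?}\]

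\subsection{The Sub-Riemannian Setting: What Does the Boundary Look Like?}
The same question arises on the Heisenberg group $\HH^n$, already for $m=1$. With zero boundary values, Cohn and Lu \cite{CL} obtained the sharp exponent
\[
\alpha_Q=Qc_Q^{\frac1{Q-1}},\qquad c_Q=\omega_{2n-1}\int_{-\pi/2}^{\pi/2}\cos^{2n}\theta\dd\theta,\qquad Q=2n+2,
\]
and Balogh, Manfredi and Tyson \cite{BMT} treated all Carnot groups. With free boundary values, exponential integrability for some exponent is classical \cite{HK}, but we know of no domain in $\HH^n$ for which the sharp one has been found.

We treat both settings together. Let $\G=\R^{n_1}\times\R^{n_2}$, with $n_1\ge2$ and $n_2\ge0$, carry the group law
\[
(z,t)\circ(z',t')=(z+z',\,t+t'+[z,z']),
\]
where $[\cdot,\cdot]$ is a skew bilinear map whose values span $\R^{n_2}$. The case $n_2=0$ is Euclidean space. For $\HH^n$ we have $z=(x,y)$ and $[z,z']=2(y\cdot x'-x\cdot y')$. The dilations are $\delta_\lambda(z,t)=(\lambda z,\lambda^2t)$ and the homogeneous dimension is $Q=n_1+2n_2$.

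Let $X_j$ be the left-invariant field equal to $\partial_{z_j}$ at the origin. We write $D^ju$ for the tensor $(X_{i_1}\cdots X_{i_j}u)$, with its Euclidean norm. Throughout, $m$ is an integer and
\[
1\le m<Q,\qquad p=\frac Qm,\qquad p'=\frac{p}{p-1}.
\]
The space $W^{m,p}(\Omega)$ consists of all $u$ with $D^ju\in L^p(\Omega)$ for $0\le j\le m$. On a connected set, the kernel of $D^m$ is the space $\mathcal P$ of polynomials of homogeneous degree less than $m$.

We always assume that $\Omega=\{\varphi>0\}$ is bounded and connected and that $\nabla\varphi\neq0$ on $\partial\Omega$. Here $\varphi\in C^3$ if $n_2>0$, while $\varphi\in C^{1,\beta}$ for some $\beta\in(0,1]$ suffices if $n_2=0$. The \emph{characteristic set} is $\Char\Omega=\{\zeta\in\partial\Omega\colon D\varphi(\zeta)=0\}$, which is empty in the Euclidean case. If $n_2>0$, then uniformly in $\zeta\in\partial\Omega$ and for bounded $(z,t)$,
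\begin{equation}\label{taylor}
\varphi(\zeta\circ(z,t))=a_\zeta\cdot z+b_\zeta\cdot t+q_\zeta(z)+O\big(|z|^3+|t|^{3/2}\big).
\end{equation}
Here $a_\zeta=D\varphi(\zeta)$, $q_\zeta$ is a quadratic form, $(a_\zeta,b_\zeta)\ne0$, and all coefficients are Lipschitz in $\zeta$. For all $n_2\ge0$ we define the \emph{tangent cone} by
\[
K_\zeta=\begin{cases}\{D\varphi(\zeta)\cdot z>0\}&\text{if }\zeta\notin\Char\Omega,\\ \{b_\zeta\cdot t+q_\zeta(z)>0\}&\text{if }\zeta\in\Char\Omega.\end{cases}
\]
The indicator function of $\delta_\lambda(\zeta^{-1}\circ\Omega)$ tends almost everywhere to that of $K_\zeta$ as $\lambda\to\infty$.

\subsection{Notations}
We use the gauge $\rho(z,t)=(|z|^4+\epsilon_0|t|^2)^{1/4}$, with $\epsilon_0>0$ so small that $d(\xi,\eta)=\rho(\xi^{-1}\circ\eta)$ is a distance. On $\HH^n$ we take $\epsilon_0=1$. Balls $B(\xi,r)$ refer to $d$. Polar coordinates read $\mathrm d\xi=\rho^{Q-1}\dd\rho\dd\sigma$, with $\sigma$ a measure on $\Sigma=\{\rho=1\}$; see \cite{FS}. For $i\in\mathbb Z$ and $L\geq1$ we set
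\begin{gather*}
r_i=e^{-i},\qquad B_i(\xi)=B(\xi,r_i),\qquad A_i(\xi)=B_i(\xi)\setminus B_{i+1}(\xi),\\
A_i^L(\xi)=\{\eta\colon r_i/L\le d(\xi,\eta)\le Lr_i\}.
\end{gather*}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. The value $u(\xi)$ at a point $\xi\in\overline\Omega$ means the limit of the averages of $u$ over $\Omega\cap B_i(\xi)$. A \emph{cone} is a nonempty open set invariant under all dilations.

\subsection{Statement of the Main Results}
Let $\mathcal V$ be the set of all $v\in C^\infty(\G\setminus\{0\})$ with $v\circ\delta_\lambda=v-\ln\lambda$ for every $\lambda>0$. Thus $v=-\ln\rho+\psi$, with $\psi$ homogeneous of degree zero. For a cone $K$ and for the domain $\Omega$, define
\[
E_K(v)=\int_{K\cap\Sigma}|D^mv|^p\dd\sigma,\qquad c(K)=\inf_{v\in\mathcal V}E_K(v),\qquad c(\Omega)=\inf_{\zeta\in\partial\Omega}c(K_\zeta).
\]
Let $\mu$ be a Borel measure on $\overline\Omega$ such that, for some $\gamma\in(0,Q]$,
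\begin{equation}\label{growth}
\mu(B(\xi,r))\le Cr^\gamma\quad\text{for all }\xi\in\overline\Omega,\ r>0.
\end{equation}
Fix $\tau>0$, and let $\mathcal U\subset W^{m,p}(\Omega)$ be either of the classes
\[
\mathcal U_\tau=\big\{\|D^mu\|_p^p+\tau\|u\|_p^p\le1\big\},\qquad
\mathcal U_0=\Big\{\|D^mu\|_p\le1,\ \int_\Omega uP=0\text{ for all }P\in\mathcal P\Big\}.
\]
At the sharp exponent we use the following condition:
\begin{equation}\label{L}
\Char\Omega=\emptyset\quad\text{or}\quad\sup_{\zeta\in\partial\Omega\setminus\Char\Omega}\operatorname{dist}(\zeta,\Char\Omega)\,\big(\ln|D\varphi(\zeta)|\big)^2<+\infty,\tag{L}
\end{equation}
where the distance is Euclidean. It always holds on $\R^n$. It also holds whenever $\operatorname{dist}(\zeta,\Char\Omega)$ is bounded by a constant times a positive power of $|D\varphi(\zeta)|$. By the \L ojasiewicz inequality, this includes all real analytic domains.

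\begin{theorem}[\textbf{The Sharp Inequality without Boundary Conditions}]\label{thm1}
We have $0<c(\Omega)<+\infty$, and every $u\in\mathcal U$ is defined $\mu$-almost everywhere. Set
\[
\MTA(\alpha)=\sup_{u\in\mathcal U}\int_{\overline\Omega}\exp\big(\alpha|u|^{p'}\big)\dd\mu,\qquad \alpha_*=\gamma\,c(\Omega)^{\frac1{p-1}}.
\]
\begin{itemize}
\item[\textnormal{(i)}] $\MTA(\alpha)<+\infty$ for all $\alpha<\alpha_*$.
\item[\textnormal{(ii)}] If \eqref{L} holds, then $\MTA(\alpha_*)<+\infty$.
\item[\textnormal{(iii)}] If $\mu(B(\zeta,r))\ge r^\gamma/C$ for $\zeta\in\partial\Omega$ and $0<r<1$, then $\MTA(\alpha)=+\infty$ for all $\alpha>\alpha_*$.
\end{itemize}
\end{theorem}

Both bounds on $\mu$ hold for Lebesgue measure on $\Omega$, with $\gamma=Q$. They also hold for the horizontal perimeter measure on $\partial\Omega$, with $\gamma=Q-1$; see \cite{DGN}. So the theorem contains the sharp trace inequality.

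On $\R^n$ all tangent cones are half-spaces, and $\alpha_*$ does not depend on the domain. For $m=1$ every $v\in\mathcal V$ satisfies $|\nabla v|\ge1/|x|$, so $c(\Omega)=\omega_{n-1}/2$ and we recover Theorem \ref{thmA}. The next result evaluates the constant in all Hilbert cases.

\begin{theorem}[\textbf{Adams' Inequality on $W^{m,2}(\Omega)$}]\label{thm2}
If $\G=\R^{2m}$, then
\[
c(\Omega)=\frac{2^{m-1}\pi^m(2m-2)!}{(m-1)!\,S_m},\qquad\text{where}\quad S_m=\sum_{k=0}^{m-1}\frac{\binom{m-1}{k}^2}{\binom m0+\dots+\binom mk}.
\]
In particular, for Lebesgue measure and $m=1,2,3$, the supremum $\MTA(\alpha)$ is finite if and only if $\alpha\le2\pi$, $\alpha\le12\pi^2$ and $\alpha\le\frac{672}5\pi^3$, respectively. For boundary traces in $\R^4$ it is finite if and only if $\alpha\le9\pi^2$.
\end{theorem}

For $p=2$ our seminorm agrees with that of Adams on $W_0^{m,2}(\Omega)$. The three values above are $\frac12$, $\frac38$ and $\frac7{20}$ of his constant $(4\pi)^mm!$. The halving rule of Theorem \ref{thmA} also fails on the Heisenberg group.

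\begin{theorem}[\textbf{The First Order Inequality on the Heisenberg Group}]\label{thm3}
Let $\G=\HH^n$, let $m=1$, and let $\mu$ be Lebesgue measure. Then $\alpha_*<2^{-\frac1{Q-1}}\alpha_Q$ for every $\Omega$. Moreover, there is $a_0=a_0(n)>0$ such that, for the Euclidean ball $\{|z|^2+t^2<a^2\}$ with $0<a\le a_0$,
\[
\MTA(\alpha)<+\infty\iff\alpha\le Q\Big(\omega_{2n-1}\int_0^{\arctan 2a}\sin^{2n}\theta\dd\theta\Big)^{\frac1{Q-1}}.
\]
\end{theorem}

Finally, smoothness of the boundary cannot replace condition \eqref{L}.

\begin{theorem}[\textbf{Failure at the Sharp Exponent}]\label{thm4}
Let $\G=\HH^1$, $m\in\{1,2,3\}$ and $\mathcal U=\mathcal U_\tau$. There is a bounded $C^\infty$ domain for which $\MTA(\alpha_*)=+\infty$ with respect to Lebesgue measure.
\end{theorem}

\subsection{Ideas of the Proof and Relation to Earlier Work}
Our proof shares the use of dilations and truncation with the rearrangement-free argument of Kumar, Lam, Mahanta and Sarkar \cite{KLMS}, which builds on \cite{LL,LLZ}. They use the dilation invariance of the critical energy to deduce the critical inequality on $\HH^n$ from a subcritical estimate with the exact blow-up rate. They obtain that rate by cutting $u$ at a height comparable to $(1-\alpha/\alpha_Q)^{1/Q}$, so that the discarded part adds only a constant to the exponent. Cutting the values of $u$ does not preserve $W^{m,p}$ for $m\ge2$, and it does not remove the boundary. We proceed as follows.
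\begin{itemize}
\item[$\triangleright$] We average over all dilations instead of choosing one. This gives a sharp estimate on any cone, with no need for a fundamental solution (Lemma \ref{cone}).
\item[$\triangleright$] Flattening the boundary would destroy the horizontal structure. We push the cone into $\Omega$ by a different left translation at each scale (Lemma \ref{block}).
\item[$\triangleright$] We cut in scale instead of in value. We stop at the first scale $e^{-T}$ below which the remaining contribution has height $O(T^{-1/p})$. This is the height used in \cite{KLMS} when $1-\alpha/\alpha_Q\approx1/T$. The count of the stopping scales is modeled on the Adams--Garsia lemma \cite{Adams} (Proposition \ref{sum}).
\end{itemize}

Section \ref{sec2} collects local estimates. Section \ref{sec3} proves a sharp pointwise bound, and Section \ref{sec4} deduces Theorem \ref{thm1} from it. Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{sec5}, and Theorem \ref{thm4} in Section \ref{sec6}. Section \ref{sec7} lists what remains open.

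\section{Local Estimates up to the Boundary}\label{sec2}
In Sections \ref{sec2}--\ref{sec4} we assume, after a dilation, that $\Omega$ has diameter less than $1$. This changes only $\tau$ and the constants in the bounds on $\mu$. Constants $C$ never depend on $u$, on the point or on the scale.

Bounded $C^{1,1}$ domains in groups of step two are uniform domains \cite{MM}, as are bounded Lipschitz domains in $\R^n$. Uniform domains inherit the Poincar\'e inequality of the ambient space \cite{BS}. These results give the following.

\begin{knownlem}\label{lemB}
There are $C,\Lambda\ge1$ such that, for $\xi\in\overline\Omega$, $0<r\le1$ and $g\in W^{1,1}(\Omega)$,
\[
|\Omega\cap B(\xi,r)|\ge\frac{r^Q}C,\qquad \inf_{a\in\R}\int_{\Omega\cap B(\xi,r)}|g-a|\le Cr\int_{\Omega\cap B(\xi,\Lambda r)}|Dg|.
\]
\end{knownlem}

We use two standard consequences; see \cite[Theorem 9.5]{He} and \cite[Section 8]{HK}. First, after enlarging $\Lambda$, all Lebesgue points $\eta,\eta'\in\Omega$ of $g$ with $d(\eta,\eta')\le r$ satisfy
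\begin{equation}\label{two}
|g(\eta)-g(\eta')|\le C\big(J_{\Lambda r}|Dg|(\eta)+J_{\Lambda r}|Dg|(\eta')\big),\qquad J_rh(\eta):=\int_{\Omega\cap B(\eta,r)}\frac{h}{d(\eta,\cdot)^{Q-1}}.
\end{equation}
By Young's inequality, $J_r$ has norm at most $Cr$ on every $L^q$. Second, $W^{1,1}(\Omega)$ embeds compactly in $L^1(\Omega)$. The usual argument by contradiction then gives
\begin{equation}\label{poin}
\sum_{j<m}\|D^ju\|_1\le C\big(\|D^mu\|_1+\|u\|_1\big),
\end{equation}
and the last term can be dropped when $u$ is orthogonal to $\mathcal P$.

For $u\in\mathcal U_\tau$ put $f=(|D^mu|^p+\tau|u|^p)^{1/p}$, and for $u\in\mathcal U_0$ put $f=|D^mu|$. Extend $f$ by zero outside $\Omega$. In both cases
\begin{equation}\label{f}
\|f\|_p\le1,\qquad |D^mu|\le f,\qquad\sum_{j<m}\|D^ju\|_1\le C\|f\|_1.
\end{equation}
Given $\xi\in\overline\Omega$ and $i\ge0$, let $u_i$ be the average of $u$ over $\Omega\cap B_i(\xi)$, and let
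\[
f_i=\|f\|_{L^p(A_i(\xi))},\qquad H_i=\sum_{k\ge0}e^{-|i-k|/2}f_k.
\]
Note that $H_k\le e^{|i-k|/2}H_i$.

\begin{lemma}\label{local}
For $L\ge1$ and $1\le j\le m$, each of the quantities
\[
r_i^{j-m}\|D^ju\|_{L^p(\Omega\cap A_i^L(\xi))},\qquad r_i^{-m}\|u-u_i\|_{L^p(\Omega\cap A_i^L(\xi))},\qquad|u_{i+1}-u_i|
\]
is at most $C_LH_i$. In particular, $u(\xi)=\lim_i u_i$ exists if $\sum_if_i<+\infty$.
\end{lemma}

\begin{proof}
Let $I_sh(\eta)=\int_\Omega d(\eta,\cdot)^{s-Q}h$. For $h\geq0$ and $s<Q$ we have $\|h\|_1\le I_sh$ on $\Omega$. Averaging \eqref{two} in $\eta'$ gives $|g|\le C(I_1|Dg|+\|g\|_1)$. Since $I_1I_sh\le CI_{s+1}h$ for $0<s<Q-1$, iteration and \eqref{f} give
\[
|D^ju|\le CI_{m-j}f\qquad(1\le j<m).
\]
We estimate $r_i^{j-m}\|I_{m-j}(f1_{A_k(\xi)})\|_{L^p(A_i^L(\xi))}$. If $|k-i|\le2+\ln L$, Young's inequality bounds it by $Cf_k$. Otherwise the kernel is comparable to $\max(r_i,r_k)^{m-j-Q}$. H\"older's inequality then gives the bound $C(r_i/r_k)^jf_k$ for $k<i$, and $C(r_k/r_i)^{Q-m}f_k$ for $k>i$. Summing over $k$ proves the first estimate for $j<m$. For $j=m$ it is immediate.

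It follows that $\|Du\|_{L^1(\Omega\cap A_k(\xi))}\le Cr_k^{Q-1}H_k$. Hence, for every fixed $L'$,
\begin{equation}\label{L1}
\|Du\|_{L^1(\Omega\cap B(\xi,L'r_i))}\le Cr_i^{Q-1}H_i.
\end{equation}
Averaging \eqref{two} over $\eta'\in\Omega\cap B_i(\xi)$ now gives
\[
|u-u_i|\le CJ_{2L\Lambda r_i}|Du|+CH_i\quad\text{a.e. on }\Omega\cap B(\xi,Lr_i).
\]
Averaging this over $\Omega\cap B_{i+1}(\xi)$ proves the third estimate. By \eqref{L1}, the right side is also at most $CJ_{r_i/(2L)}|Du|+CH_i$. Young's inequality and the first estimate on $A_i^{2L}(\xi)$ give the second.
\end{proof}

\section{Averaging over Dilations and a Sharp Pointwise Bound}\label{sec3}
This section bounds $u(\xi)$ by an integral of $f$ against a kernel whose $L^{p'}$ norm grows at the sharp logarithmic rate. We begin with exact cones.

\begin{lemma}\label{pos}
If $K\subset K'$ are cones, then $0<c(K)\le c(K')<+\infty$. Moreover, $c(\Omega)>0$.
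\end{lemma}

\begin{proof}
Only positivity needs a proof. Choose a smooth domain $U\Subset K\setminus\{0\}$ and a ball $B$ with $B\cup\delta_2B\subset U$. For $v\in\mathcal V$, inequality \eqref{poin} on $U$ gives $P\in\mathcal P$ with $\|v-P\|_{L^1(U)}\le CE_K(v)^{1/p}$. Hence
\[
\|\ln2+P\circ\delta_2-P\|_{L^1(B)}\le CE_K(v)^{1/p}.
\]
The polynomial on the left equals $\ln2$ at the origin, and $\mathcal P$ has finite dimension. So $c(K)>0$.

The tangent cones of $\Omega$ are parametrized by unit vectors in $\R^{n_1}$ and by the compact set $\Char\Omega$. Cones with nearby parameters contain a common cone. Compactness and monotonicity give $c(\Omega)>0$.
\end{proof}

From now on we write $R=c(\Omega)^{-1/(p-1)}$, so that $\alpha_*=\gamma/R$.

\begin{lemma}\label{cone}
Let $K$ be a cone with $c(K)\ge c(\Omega)$. Let $w\in W^{m,p}(\G)$ have compact support and equal a constant $M$ near the origin. Then there is a function $\kappa\ge0$, homogeneous of degree $m-Q$ and vanishing outside $K$, such that
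\[
|M|\le\int_K\kappa\,|D^mw|,\qquad\int_\Sigma\kappa^{p'}\dd\sigma\le R.
\]
\end{lemma}

\begin{proof}
We may assume $M\ne0$. Put $\Phi(\eta)=\int_\R e^{ms}|D^mw(\delta_{e^s}\eta)|\dd s$. If $w$ is smooth, then
\begin{equation}\label{average}
v(\eta)=\frac1M\int_\R\big(w(\delta_{e^s}\eta)-M1_{\{s<0\}}\big)\dd s
\end{equation}
belongs to $\mathcal V$ and satisfies $|M||D^mv|\le\Phi$. Therefore
\[
|M|\le c(\Omega)^{-1/p}\|\Phi\|_{L^p(K\cap\Sigma)}.
\]
This extends to all $w$ by group mollification, since $D^mw$ is supported in a compact annulus. Let $\kappa$ on $K\cap\Sigma$ be $c(\Omega)^{-1/p}$ times the unit vector of $L^{p'}$ dual to $\Phi$, and extend it homogeneously. Polar coordinates give $\int_K\kappa|D^mw|=\int_{K\cap\Sigma}\kappa\Phi\dd\sigma\ge|M|$.
\end{proof}

Next we transfer this estimate to $\Omega$. Write $A_i^*=A_i^{e^2}(0)$, and let $0\le i_0\le i_1$ be integers. We say that a cone $K$ \emph{fits at $\zeta$ on $[i_0,i_1]$ with errors $\varepsilon_i$} if there are $g_i\in\G$, $i_0\le i\le i_1$, such that
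\[
\zeta\circ g_i\circ(\overline K\cap A_i^*)\subset\Omega,\qquad d(g_i\circ\eta,\eta)\le\varepsilon_ir_i\quad\text{for all }\eta\in A_i^*,
\]
where $0\le\varepsilon_i\le1/(20\Lambda)$ and $\varepsilon_i/2\le\varepsilon_{i+1}\le2\varepsilon_i$.

\begin{lemma}\label{block}
Let $K$ fit as above, with $c(K)\ge c(\Omega)$. Let $\xi\in\overline\Omega$ satisfy $d(\xi,\zeta)\le r_{i_1+3}$, and let $u_i$ and $H_i$ refer to $\xi$. Then there is $h\ge0$ such that
\[
|u_{i_1}-u_{i_0}|\le\int hf+C\Big(H_{i_0}+H_{i_1}+\sum_{i=i_0}^{i_1}\varepsilon_iH_i\Big),\qquad h^{p'}\le\sum_{i_0<i<i_1}h_i,
\]
where $h_i\ge0$ is supported in $A_i^{e^3}(\xi)$ and $\int h_i\le R(1+C\varepsilon_i)$.
\end{lemma}

\begin{proof}
If $i_1-i_0\le1$, take $h=0$ and use Lemma \ref{local}. Otherwise translate so that $\zeta=0$. Then $A_i^*\subset A_i^{e^3}(\xi)$ for $i\le i_1$.

Choose $0\le\chi\in C_c^\infty(-1,1)$ with $\sum_{i\in\mathbb Z}\chi(\cdot+i)=1$, so that $\int\chi=1$. Put $\chi_i=\chi(i+\ln\rho)$ and
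\[
U_i(\eta)=\begin{cases}u_{i_0},&i\le i_0,\\ u(g_i\circ\eta),&i_0<i<i_1,\\ u_{i_1},&i\ge i_1,\end{cases}\qquad\qquad w=\sum_{i\in\mathbb Z}\chi_i\,(U_i-u_{i_0}).
\]
For $i_0<i<i_1$, the function $U_i$ is of class $W^{m,p}$ near the compact set $\overline K\cap A_i^*$. We extend it to $\G$ by a cutoff equal to $1$ near that set. Then Lemma \ref{cone} applies to $w$, with $M=u_{i_1}-u_{i_0}$, and provides $\kappa$.

On $A_i(0)$ we have $w+u_{i_0}=U_i+\chi_{i+1}(U_{i+1}-U_i)$. Hence
\[
|D^mw|\le\chi_i|D^mU_i|+\chi_{i+1}|D^mU_{i+1}|+\mathcal E_i,\qquad \mathcal E_i=C\sum_{j<m}r_i^{j-m}|D^j(U_{i+1}-U_i)|.
\]
Let $i_0<i<i_1-1$ and $\eta\in K\cap A_i(0)$. The points $g_i\circ\eta$ and $g_{i+1}\circ\eta$ lie in $\Omega$, at distance at most $2\varepsilon_ir_i$ from each other. The balls of radius $2\Lambda\varepsilon_ir_i$ about them lie in $A_i^*$. Left translations preserve measure and commute with $D$. So \eqref{two} and Young's inequality give
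\[
\|D^j(U_{i+1}-U_i)\|_{L^p(K\cap A_i(0))}\le C\varepsilon_ir_i\|D^{j+1}u\|_{L^p(\Omega\cap A_i^*)}.
\]
By Lemma \ref{local}, $\|\mathcal E_i\|_{L^p(K\cap A_i(0))}\le C\varepsilon_iH_i$. For $i=i_0$ and $i=i_1-1$ the same lemma gives the bound $CH_i$, and the remaining $\mathcal E_i$ vanish. Since $\int_{A_i(0)}\kappa^{p'}\le R$, we obtain the first assertion with
\[
h(\eta)=\sum_{i_0<i<i_1}(\kappa\chi_i)(g_i^{-1}\circ\eta).
\]

If $\chi_i(g_i^{-1}\circ\eta)\neq0$, then $|\rho(g_i^{-1}\circ\eta)-\rho(\eta)|\le\varepsilon_ir_i$. In that case $\eta\in A_i^*$ and $\chi_i(g_i^{-1}\circ\eta)\le\chi_i(\eta)+C\varepsilon_i$. Any two such indices differ by at most $4$. Hence $\sum_j\chi_j(g_j^{-1}\circ\eta)\le1+C\varepsilon_i$ for each such $i$. H\"older's inequality for sums yields $h^{p'}\le\sum_ih_i$, where
\[
h_i(\eta)=(1+C\varepsilon_i)\,(\kappa^{p'}\chi_i)(g_i^{-1}\circ\eta).
\]
Finally, $\kappa^{p'}$ is homogeneous of degree $-Q$, so $\int\kappa^{p'}\chi_i=\int_\Sigma\kappa^{p'}\dd\sigma\le R$.
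\end{proof}

Near the characteristic set, the domain resembles a quadratic cone at large scales and a half-space at small scales. The next lemma makes this precise. We normalize $\varphi$ so that $|D\varphi|\le1/2$ on $\partial\Omega$.

\begin{lemma}\label{fit}
There are $C_1\ge4$ and $\vartheta_0>0$ with the following properties. Let $\zeta\in\partial\Omega$ and $\ell=-\ln|D\varphi(\zeta)|\in(0,+\infty]$.
\begin{itemize}
\item[\textnormal{(a)}] If $\ell<+\infty$, then $K_\zeta$ fits at $\zeta$ on every interval contained in $[\ell+C_1,+\infty)$, with $\sum_i\varepsilon_i\le C$.
\item[\textnormal{(b)}] If $\zeta^*\in\Char\Omega$ and $\vartheta=|\zeta-\zeta^*|\le\vartheta_0$, then $K_{\zeta^*}$ fits at $\zeta$ on every interval contained in $[C_1,\ell-C_1]$, with $\varepsilon_i=C(e^{-i}+e^{i-\ell}+\vartheta)^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $g=(z_g,t_g)$ and $\eta=(z,t)$ we have $\eta^{-1}\circ g\circ\eta=(z_g,t_g+2[z_g,z])$. So if $|z_g|\le\lambda r_i$ and $|t_g|\le\lambda r_i^2$ with $\lambda\le1$, then $d(g\circ\eta,\eta)\le C\lambda^{1/2}r_i$ on $A_i^*$.

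(a) Take $g_i=(\lambda_ir_ia/|a|,0)$, where $a=D\varphi(\zeta)$. If $n_2>0$ and $\lambda_i\le1$, then \eqref{taylor} gives
\[
\varphi(\zeta\circ g_i\circ\eta)\ge e^{-\ell}\lambda_ir_i-Cr_i^2\quad\text{for }\eta\in\overline{K_\zeta}\cap A_i^*.
\]
This is positive for $\lambda_i=2Ce^{\ell-i}$. If $n_2=0$, then $\ell$ is bounded and the error term is $Cr_i^{1+\beta}$, so we take for $\lambda_i$ a large multiple of $r_i^\beta$.

(b) Take $g_i=(0,\lambda_ir_i^2b_{\zeta^*}/|b_{\zeta^*}|)$. If $\lambda_i\le1$, then \eqref{taylor} gives
\[
\varphi(\zeta\circ g_i\circ\eta)\ge|b_{\zeta^*}|\lambda_ir_i^2-C\big(e^{-\ell}r_i+\vartheta r_i^2+r_i^3\big)\quad\text{for }\eta\in\overline{K_{\zeta^*}}\cap A_i^*.
\]
Since $|b_{\zeta^*}|$ is bounded below on $\Char\Omega$, we can take for $\lambda_i$ a fixed multiple of $e^{-i}+e^{i-\ell}+\vartheta$.

In all cases put $\varepsilon_i=C\lambda_i^{1/2}$. Consecutive errors differ by a factor of at most $e^{1/2}<2$. The smallness conditions hold when $C_1$ is large and $\vartheta_0$ is small.
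\end{proof}

We can now prove the pointwise bound. Its kernel is allowed to depend on $u$.

\begin{proposition}\label{point}
Let $R'>R$, or let $R'=R$ and assume \eqref{L}. There is $C_0\ge1$ such that, for every $u\in\mathcal U$ and every $\xi\in\overline\Omega$ with $\sum_if_i<+\infty$, some function $\Gamma\ge0$ satisfies
\begin{equation}\label{kernel}
|u(\xi)|\le\int\Gamma f,\qquad\int_{A_i(\xi)}\Gamma^{p'}\le C_0,\qquad\sum_{i=0}^T\int_{A_i(\xi)}\Gamma^{p'}\le R'(T+C_0)
\end{equation}
for all integers $i,T\ge0$.
\end{proposition}

\begin{proof}
By \eqref{f} we may assume $f\not\equiv0$, and we have $|u_0|\le C\|f\|_1$. Choose $N$ with $|u(\xi)-u_N|\le\|f\|_1$. Let $\zeta\in\partial\Omega$ be nearest to $\xi$ for the distance $d$. Let $\ell$ be as in Lemma \ref{fit}, and put $\ell'=-\ln d(\xi,\zeta)\in(0,+\infty]$. If $\Char\Omega\neq\emptyset$, let $\zeta^*$ be a characteristic point nearest to $\zeta$ in the Euclidean sense, and let $\vartheta=|\zeta-\zeta^*|$.

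Fix $\delta\in(0,1]$. By compactness there is $\ell_\delta$ such that $\ell\ge\ell_\delta$ implies $\Char\Omega\ne\emptyset$ and $\vartheta\le\min(\delta^2,\vartheta_0)$. We apply Lemma \ref{block} on the integers of $[0,N]$ that lie in each of the following ranges:
\begin{itemize}
\item on $[C_1,\min(\ell,\ell')-C_1]$, with the cone $K_{\zeta^*}$ at $\zeta$, provided that $\ell\ge\ell_\delta$;
\item on $[\ell+C_1,\ell'-C_1]$, with the cone $K_\zeta$ at $\zeta$;
\item on $[\ell'+C_1,+\infty)$, with the cone $\G$ at $\xi$ and with $g_i=0$, $\varepsilon_i=0$.
\end{itemize}
Empty ranges are omitted. At most $C+\ell_\delta$ steps $i\to i+1$ remain, and for these we use $|u_{i+1}-u_i|\le CH_i$. By Lemma \ref{fit},
\begin{equation}\label{errors}
\sum_{i\le T}\varepsilon_i\le C+C\delta T.
\end{equation}
Under \eqref{L} we fix $\delta=1$. Then either $\vartheta=0$ or $\vartheta^{1/2}\ell\le C$, so the term $C\delta T$ can be omitted in \eqref{errors} and everywhere below.

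The three ranges are at least $8$ apart, so the three functions given by Lemma \ref{block} have disjoint supports. Their sum $h$ therefore satisfies
\[
\int_{A_i(\xi)}h^{p'}\le C,\qquad\sum_{i=0}^T\int_{A_i(\xi)}h^{p'}\le RT+C+C\delta T.
\]
Adding the increments gives $|u(\xi)|\le\int hf+\sum_i\beta_iH_i+C\|f\|_1$, where
\[
0\le\beta_i\le C,\qquad\sum_{i\le T}\beta_i\le C_\delta+C\delta T.
\]
Only $C_\delta$ depends on $\delta$. The last two terms in the bound for $|u(\xi)|$ are at most $\sum_k\beta_k'f_k$, where $\beta_k'=\sum_i\beta_ie^{-|i-k|/2}+Ce^{-k}$ obeys bounds of the same form.

By duality on each annulus, $\sum_k\beta'_kf_k=\int h'f$ for some $h'\ge0$ with $\|h'\|_{L^{p'}(A_k(\xi))}\le\beta_k'$. Put $\Gamma=h+h'$. All the annular norms are bounded, so
\[
\int_{A_i(\xi)}\Gamma^{p'}\le\int_{A_i(\xi)}h^{p'}+C\beta_i'.
\]
Summing over $i\le T$ proves \eqref{kernel}, after choosing $\delta$ small in the case $R'>R$.
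\end{proof}

\section{The Exponential Inequality and Its Sharpness}\label{sec4}
We now convert \eqref{kernel} into exponential integrability without losing anything in the exponent.

\begin{proposition}\label{sum}
Let $R'$ be as in Proposition \ref{point}. For every $u\in\mathcal U$ we have $\sum_if_i<+\infty$ at $\mu$-almost every point, and
\[
\int_{\overline\Omega}\exp\Big(\frac\gamma{R'}|u|^{p'}\Big)\dd\mu\le C.
\]
\end{proposition}

\begin{proof}
We use only \eqref{growth}, \eqref{kernel} and $\|f\|_p\le1$. Dividing $u$ and $\Gamma$ by $(R')^{1/p'}$ and enlarging $C_0$, we may assume $R'=1$. Let $\nu=f^p\dd\xi$, a measure of mass at most $1$.

Fubini's theorem gives $\int\nu(B_i(\xi))\dd\mu(\xi)\le Ce^{-\gamma i}$. Hence $\sum_ie^{\gamma i/2}\nu(B_i(\xi))<+\infty$ for $\mu$-almost every $\xi$, and we consider only such points. At these points $f_i$ decays exponentially. So there is a least integer $T=T(\xi)\ge1$ with
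\[
\sum_{i>T}f_i\le T^{-1/p}.
\]
Put $S=T+C_0$ and $W=\sum_{i\le T}\int_{A_i(\xi)}\Gamma f$. Then $W\le S^{1/p'}$ and $|u(\xi)|\le W+CT^{-1/p}$. Since $(p'-1)/p'=1/p$, the discarded tail costs only a constant:
\[
|u(\xi)|^{p'}\le W^{p'}+C_2\le S+C_2.
\]
For integers $\lambda\ge1$ let $F_\lambda=\{\xi\colon|u(\xi)|^{p'}\ge S+C_2-\lambda\}$. Assigning each point to the first of these sets that contains it, we get
\[
\int e^{\gamma|u|^{p'}}\dd\mu\le C\sum_{\lambda\ge1}e^{-\gamma\lambda}\int_{F_\lambda}e^{\gamma T}\dd\mu.
\]
It is therefore enough to prove
\begin{equation}\label{goal}
\int_{F_\lambda}e^{\gamma T}\dd\mu\le C\lambda^2.
\end{equation}

\emph{Step 1: the measure of one level.} Let $F$ be a Borel set on which $T$ takes a constant value $T\ge2$. By minimality, $\sum_{i\ge T}f_i>T^{-1/p}$ on $F$. H\"older's inequality then gives
\[
\frac1T\le C\sum_{i\ge T}e^{\gamma(i-T)/2}\nu(B_i(\xi)).
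\]
Integrating over $F$ and using Fubini's theorem and \eqref{growth}, we obtain
\begin{equation}\label{level}
e^{\gamma T}\mu(F)\le CT\,\nu\Big(\bigcup_{\xi\in F}B_T(\xi)\Big).
\end{equation}
So for any fixed $L\geq1$, the points with $T\le L\lambda$ contribute at most $C_L\lambda^2$ to \eqref{goal}.

\emph{Step 2: the distribution of energy near a point of $F_\lambda$.} Let $\xi\in F_\lambda$ and $T>\lambda$. Then $W^{p'}\ge S-\lambda$, so $WS^{-1/p'}\ge1-\lambda/S$.

Select any $k$ of the annuli $A_0(\xi),\dots,A_T(\xi)$, and let $\theta$ be the $\nu$-measure of their union with $B_{T+1}(\xi)$. We apply H\"older's inequality separately on the selected annuli and on the others, and then Young's inequality:
\[
1-\frac\lambda S\le(1-\theta)^{1/p}+C\Big(\frac kS\Big)^{1/p'}\theta^{1/p}\le1-\frac\theta{2p}+\frac{Ck}S.
\]
Therefore
\begin{equation}\label{waste}
\theta\le C\,\frac{k+\lambda}T.
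\end{equation}

Next let $0\le j\le T$ and $k=T-j+1$. Splitting $W$ into the terms $i<j$ and $i\ge j$ gives
\[
1-\frac\lambda S\le\Big(1-\frac kS\Big)^{1/p'}+C\Big(\frac kS\Big)^{1/p'}\nu(B_j(\xi))^{1/p}\le1-\frac k{2p'S}+C\nu(B_j(\xi)).
\]
Therefore
\begin{equation}\label{need}
T-j\le C\big(\lambda+T\nu(B_j(\xi))\big).
\end{equation}
This is trivially true for $j>T$ as well.

\emph{Step 3: the remaining points form one cluster.} Let $\xi,\xi'\in F_\lambda$ have stopping indices $T,T'>L\lambda$. Let $j$ be the largest integer in $[0,T]$ with $d(\xi,\xi')\le r_j$. If $j<T$, the ball $B_{j+2}(\xi')$ lies in the union of $A_{j-1}(\xi)$, $A_j(\xi)$ and $A_{j+1}(\xi)$. If $j=T$, it lies in $B_{T-1}(\xi)$. In both cases \eqref{waste} gives $\nu(B_{j+2}(\xi'))\le C\lambda/T$. Then \eqref{need} at $\xi'$ gives
\[
T'-j\le C_3\lambda\,(1+T'/T),
\]
with $C_3\ge1$ independent of $L$.

Fix $L=2C_3$. Since $j\le T$, we get $T'\le\frac32T+\frac12T'$, that is, $T'\le3T$. Hence $T'-j\le4C_3\lambda$. The roles of the two points can be exchanged, so
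\[
|T-T'|\le4C_3\lambda,\qquad d(\xi,\xi')\le e^{-T+8C_3\lambda}.
\]
Now keep $\xi$ fixed. The index $T'$ takes at most $C\lambda$ values, all at most $3T$. Every ball $B_{T'}(\xi')$ lies in $B(\xi,2e^{-T+8C_3\lambda})$, which has $\nu$-measure at most $C\lambda/T$ by \eqref{waste}. By \eqref{level}, each value of $T'$ contributes at most $C\lambda$. This proves \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Lemmas \ref{local} and \ref{pos} and Proposition \ref{sum} give all assertions except (iii).

To prove (iii), fix $\zeta\in\partial\Omega$ and translate it to the origin. Let $\alpha>\gamma c(K_\zeta)^{1/(p-1)}$, and choose $v\in\mathcal V$ such that $E=E_{K_\zeta}(v)$ satisfies $\alpha>\gamma E^{1/(p-1)}$. Take $\Theta\in C^\infty(\R)$ with $\Theta(s)=0$ for $s\le-1$ and $\Theta(s)=s$ for $s\ge1$. For large $T$ define
\begin{equation}\label{test}
w_T=\Theta(v)-\Theta(v-T).
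\end{equation}
This function is smooth on $\G$, equals $v$ on $\{1\le v\le T-1\}$, and equals $T$ on $B(0,e^{-T}/C)$. Its support lies in a ball independent of $T$, which can be made as small as we like by subtracting a constant from $v$. Also $\|w_T\|_p\le C$.

By dilation invariance, the two transition layers have bounded energy. Dominated convergence gives $\int_{\Omega\cap A_i(0)}|D^mv|^p\to E$ as $i\to\infty$. Hence
\[
N_T^p:=\|D^mw_T\|_p^p+\tau\|w_T\|_p^p=(E+o(1))T.
\]
Consequently
\[
\int_{B(0,e^{-T}/C)}\exp\big(\alpha|w_T/N_T|^{p'}\big)\dd\mu\ge\frac1C\exp\Big(\big(\alpha E^{-\frac1{p-1}}-\gamma+o(1)\big)T\Big)\to+\infty.
\]
For the class $\mathcal U_0$, subtract from $w_T$ its orthogonal projection onto $\mathcal P$. This projection is uniformly bounded on $\overline\Omega$, so the same lower bound holds. Taking the infimum over $\zeta$ proves (iii).\qed

\section{The Values of the Sharp Constants}\label{sec5}
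The Hilbert case reduces to a problem on the half-line. Problems of this type are classical, and we include the computation for completeness.

\begin{lemma}\label{line}
The minimum $k_m$ of $\int_0^\infty\sum_{j=0}^m\binom mj|F^{(j)}|^2\dd s$ over $F\in W^{m,2}(0,\infty)$ with $F(0)=1$ equals $2^{m-1}/S_m$. The minimizer is $e^{-s}$ times a real polynomial.
\end{lemma}

\begin{proof}
The minimizer solves $(1-\partial_s^2)^mF=0$, so it lies in the span of $s^ke^{-s}$, $0\le k<m$. Put $\lambda_a=(1+a)/(1-a)$ and expand
\[
G_a(s)=(1-a)^{m-1}e^{-\lambda_as}=\sum_{k\ge0}F_k(s)a^k.
\]
Then $F_0,\dots,F_{m-1}$ is a basis of that span, and $F_k(0)=(-1)^k\binom{m-1}k$. In the scalar product defined by the energy,
\[
\langle G_a,G_b\rangle=\big((1-a)(1-b)\big)^{m-1}\frac{(1+\lambda_a\lambda_b)^m}{\lambda_a+\lambda_b}=2^{m-1}\frac{(1+ab)^m}{1-ab}.
\]
So the $F_k$ are orthogonal, and $\langle F_k,F_k\rangle=2^{m-1}\sum_{j\le k}\binom mj$. It follows that
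\[
\frac1{k_m}=\sum_{k<m}\frac{F_k(0)^2}{\langle F_k,F_k\rangle}=2^{1-m}S_m.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Let $n=2m$ and $K=\{x=(x',x_n)\colon x_n>0\}$. We have $\omega_{n-2}=2^{2m-1}\pi^{m-1}(m-1)!/(2m-2)!$. By Lemma \ref{line}, it suffices to prove
\begin{equation}\label{half}
c(K)=(2\pi)^{n-1}k_m/\omega_{n-2}.
\end{equation}

\emph{Lower bound.} Given $v\in\mathcal V$, take $w_T$ from \eqref{test} and put $g=w_T(\cdot,0)$. Then $\|g\|_{L^1(\R^{n-1})}\le C$. The Fourier transform in $x'$ and Lemma \ref{line}, rescaled, give
\[
TE_K(v)+O(1)=\int_K|D^mw_T|^2\ge\frac{k_m}{(2\pi)^{n-1}}\int_{\R^{n-1}}|y|^{n-1}|\hat g(y)|^2\dd y.
\]
Let $\phi\ge0$ be a fixed even bump function on $\R^{n-1}$ with integral $1$ and small support. Since $g=T$ on $\{|x'|<e^{-T}/C\}$,
\[
T=(2\pi)^{1-n}\int\hat g(y)\,\hat\phi(e^{-T}y)\dd y.
\]
The region $|y|\le1$ contributes $O(1)$. On the remaining region we use the Cauchy--Schwarz inequality and get
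\[
T\le O(1)+\Big(\frac{TE_K(v)+O(1)}{k_m}\Big)^{1/2}\Big(\frac{\omega_{n-2}T+O(1)}{(2\pi)^{n-1}}\Big)^{1/2}.
\]
Letting $T\to\infty$ gives the inequality $\ge$ in \eqref{half}.

\emph{Upper bound.} Let $F$ be the minimizer in Lemma \ref{line}. Take a radial $0\le h\in C_c^\infty(\R^{n-1}\setminus\{0\})$ with integral $1$, and put
\[
w(x)=\int e^{\mathrm iy\cdot x'}F(|y|x_n)h(y)\dd y.
\]
This function is real and smooth on $\overline K$, all its derivatives decay rapidly there, and $w(0)=1$. So \eqref{average}, with $M=1$, defines a smooth function $v$ on $\overline K\setminus\{0\}$ with $v(\lambda x)=v(x)-\ln\lambda$. Extending $v+\ln|x|$ from the closed hemisphere to the sphere, we may regard $v$ as an element of $\mathcal V$.

We have $\int_\R e^{(1-n)s}h(e^{-s}y)\dd s=|y|^{1-n}/\omega_{n-2}$. Hence, for $x_n>0$,
\[
D^mv(x)=\frac1{\omega_{n-2}}\int D_x^m\big(e^{\mathrm iy\cdot x'}F(|y|x_n)\big)|y|^{1-n}\dd y.
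\]
Since $|D^mv|^2$ is homogeneous of degree $-n$, its integrals over the hemisphere and over the plane $\{x_n=1\}$ agree. Plancherel's theorem gives
\[
E_K(v)=\frac{(2\pi)^{n-1}}{\omega_{n-2}^2}\int|y|^{2-n}\sum_{j=0}^m\binom mjF^{(j)}(|y|)^2\dd y=\frac{(2\pi)^{n-1}k_m}{\omega_{n-2}}.
\]
This proves \eqref{half}. The listed exponents follow from Theorem \ref{thm1}, since $S_1=1$, $S_2=4/3$ and $S_3=15/7$.\qed

\subsection{Proof of Theorem \ref{thm3}}
Here $p=Q$, and the horizontal fields are $\partial_{x_j}+2y_j\partial_t$ and $\partial_{y_j}-2x_j\partial_t$. Put $v_0=-\ln\rho$ and $Z=|z|^2(x,y)+t(y,-x)$. Then $Dv_0=-Z/\rho^4$ and $|Z|=|z|\rho^2$, so
\[
V:=|Dv_0|^{Q-2}Dv_0=-|z|^{Q-2}\rho^{-2Q}Z.
\]
It is well known that $\operatorname{div}_HV=0$ away from the origin. This follows from the identities $\operatorname{div}_HZ=(Q+2)|z|^2$, $Z\cdot D|z|=|z|^3$ and $Z\cdot D\rho=|z|^2\rho$.

Let $\psi$ be smooth and homogeneous of degree zero. The first variation of the convex functional $E_K$ at $v_0$ in the direction $\psi$ is
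\[
Q\int_{K\cap\{1<\rho<e\}}V\cdot D\psi.
\]
We apply the divergence theorem. The fluxes through the two spheres cancel by homogeneity, so only the flux of $\psi V$ through $\partial K$ remains.

\emph{Half-spaces.} All vertical half-spaces are equivalent under unitary rotations of $z$, so consider $K=\{x_1>0\}$. On $\partial K$ the first component of $Z$ is $y_1t$. The choice $\psi=y_1t/\rho^3$ gives a nonzero flux. Thus $v_0$ is not a minimizer, and $c(K)<E_K(v_0)$.

On $\Sigma$ write $|z|^2=\cos\theta$ and $t=\sin\theta$. The measure $|Dv_0|^Q\dd\sigma$ is the product of $\cos^{2n}\theta\dd\theta$ and the surface measure of $\mathbb S^{2n-1}$. Hence $E_K(v_0)=c_Q/2$. Every $\Omega$ has a noncharacteristic boundary point, for instance one where $x_1$ is minimal. So $c(\Omega)<c_Q/2$, which is the first assertion.

\emph{Paraboloids.} For $K=\{t>b|z|^2\}$ we compute $Z\cdot D(t-b|z|^2)=2|z|^2(t-b|z|^2)$, which vanishes on $\partial K$. By convexity $v_0$ is a minimizer, so
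\begin{equation}\label{parab}
c(K)=\omega_{2n-1}\int_{\arctan b}^{\pi/2}\cos^{2n}\theta\dd\theta.
\end{equation}

For the ball take $\varphi=a^2-|z|^2-t^2$. Then $|D\varphi|^2=4|z|^2(1+4t^2)$. So the characteristic points are the two poles, and \eqref{L} holds. The tangent cones at the poles are $\{\pm t>|z|^2/(2a)\}$, and they are exchanged by the isometry $(x,y,t)\mapsto(x,-y,-t)$. By \eqref{parab}, their constant is $\omega_{2n-1}\int_0^{\arctan2a}\sin^{2n}\theta\dd\theta$. For small $a$ this is below the positive constant of the half-space, and so it equals $c(\Omega)$. Theorem \ref{thm1} completes the proof.\qed

\section{A Smooth Domain on Which the Critical Inequality Fails}\label{sec6}
We start from a boundary that contains a segment of characteristic points. We then remove the points with the smallest constants by a perturbation too flat to affect a chosen sequence of test functions.

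\subsection{Proof of Theorem \ref{thm4}}
For $a\in\R$ let $K^a=\{t+2xy>ay^2\}$. The function $a\mapsto c(K^a)$ is nonincreasing. It is upper semicontinuous, being an infimum of continuous functions. It tends to $0$ as $a\to+\infty$, because the cones shrink to a null set.

Let $\Omega'$ be a bounded smooth domain that coincides with $K^0$ in the box $\{|x|<2,\ |y|<2,\ |t|<20\}$. Put $c'=c(\Omega')\le c(K^0)$ and $\alpha'=4(c')^{1/(p-1)}$. Then there is $a_1\ge0$ such that
\[
c(K^a)\ge c'\iff a\le a_1.
\]
Choose $a(\cdot)\in C_c^\infty(-1,1)$ such that $I=\{x\colon a(x)>a_1\}$ is a nonempty interval. Choose $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. We take its support so small that $|a'(x)y|\le1$ and $|a(x)|y^2\le1$ whenever $y\in\operatorname{supp}\chi$.

Let $b\ge0$ be smooth and vanish outside $I$, with $|b|,|b'|\le1$. Define a smooth bounded domain $\Omega_b$ by replacing $\Omega'$, inside the box, with the set where
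\[
\varphi_b=t+2xy-\chi(y)\big(a(x)y^2+b(x)y\big)>0.
\]
The first horizontal derivative is
\[
(\partial_x+2y\partial_t)\varphi_b=y\big(4-\chi(y)(a'(x)y+b'(x))\big),
\]
which vanishes only for $y=0$. There $(\partial_y-2x\partial_t)\varphi_b=-b(x)$. So the characteristic points in the box are the points $(x_0,0,0)$ with $b(x_0)=0$. At such a point $b'(x_0)=0$ as well. Since $t+2xy$ is invariant under left translation by $(x_0,0,0)$, the tangent cone there is $K^{a(x_0)}$.

Suppose that $b>0$ on all of $I$. Then every tangent cone of $\Omega_b$ is a vertical half-space, a tangent cone of $\Omega'$, or some $K^a$ with $a\le a_1$. All vertical half-spaces have the same constant, which is at least $c'$. Hence $c(\Omega_b)\ge c'$, and the exponent $\alpha_*$ of $\Omega_b$ satisfies $\alpha_*\ge\alpha'$.

It remains to choose $b$. Take disjoint compact intervals $I_j\subset I$ that converge to an endpoint of $I$, and let $x_j$ be their midpoints. In the domain $\Omega_0$, which corresponds to $b\equiv0$, the tangent cone at $(x_j,0,0)$ has constant less than $c'$. The construction \eqref{test} therefore gives smooth functions $u_j$, compactly supported in the part of the box where $x\in I_j$, such that
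\[
\int_{\Omega_0}\big(|D^mu_j|^p+\tau|u_j|^p\big)<1,\qquad\int_{\Omega_0\cap\operatorname{supp}u_j}\exp\big(\alpha'|u_j|^{p'}\big)>j.
\]
Both strict inequalities remain true on $\Omega_b$ if $b\le\epsilon_j$ on $I_j$, for a suitable $\epsilon_j>0$.

Let $\{\phi_k\}_{k\geq1}$ be a locally finite partition of unity on $I$ by smooth functions with compact support. Each support meets only finitely many $I_j$. So if the numbers $s_k>0$ decrease fast enough, the function $b=\sum_ks_k\phi_k$ is smooth on $\R$, is positive exactly on $I$, and satisfies all the required bounds. For this domain, $\MTA(\alpha_*)\ge\MTA(\alpha')=+\infty$.\qed

\section{Scope of the Results and Open Questions}\label{sec7}
Theorem \ref{thm1} identifies the sharp exponent through a convex minimization problem, which we have evaluated in closed form only in the cases described above. Condition \eqref{L} cannot be dropped, but we do not claim that it is necessary. The following questions remain.
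\begin{itemize}
\item[$\diamond$] Is there a closed formula for the constant of a vertical half-space of $\HH^n$, or of a Euclidean half-space when $m\ge2$ and $n\ne2m$?
\item[$\diamond$] Exactly which smooth domains satisfy $\MTA(\alpha_*)<+\infty$?
\item[$\diamond$] What replaces Theorem \ref{thm1} in groups of step at least three, where smooth domains need not be uniform?
\end{itemize}

\begin{thebibliography}{99}
\footnotesize

\bibitem{Adams} D.R. Adams, {\it A sharp inequality of J. Moser for higher order derivatives}, Ann. of Math. (2) {\bf 128} (1988), 385--398.

\bibitem{BMT} Z.M. Balogh, J.J. Manfredi, J.T. Tyson, {\it Fundamental solution for the $Q$-Laplacian and sharp Moser--Trudinger inequality in Carnot groups}, J. Funct. Anal. {\bf 204} (2003), 35--49.

\bibitem{BS} J. Bj\"orn, N. Shanmugalingam, {\it Poincar\'e inequalities, uniform domains and extension properties for Newton--Sobolev functions in metric spaces}, J. Math. Anal. Appl. {\bf 332} (2007), 190--208.

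\bibitem{CY} S.-Y.A. Chang, P.C. Yang, {\it Conformal deformation of metrics on $S^2$}, J. Differential Geom. {\bf 27} (1988), 259--296.

\bibitem{CLZ} L. Chen, G. Lu, M. Zhu, {\it A sharp trace Adams' inequality in $\mathbb R^4$ and existence of the extremals}, arXiv:2308.16347.

\bibitem{Ci05} A. Cianchi, {\it Moser--Trudinger inequalities without boundary conditions and isoperimetric problems}, Indiana Univ. Math. J. {\bf 54} (2005), 669--705.

\bibitem{Ci08} A. Cianchi, {\it Moser--Trudinger trace inequalities}, Adv. Math. {\bf 217} (2008), 2005--2044.

\bibitem{CL} W.S. Cohn, G. Lu, {\it Best constants for Moser--Trudinger inequalities on the Heisenberg group}, Indiana Univ. Math. J. {\bf 50} (2001), 1567--1591.

\bibitem{DGN} D. Danielli, N. Garofalo, D.-M. Nhieu, {\it Non-doubling Ahlfors measures, perimeter measures, and the characterization of the trace spaces of Sobolev functions in Carnot--Carath\'eodory spaces}, Mem. Amer. Math. Soc. {\bf 182} (2006), no. 857.

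\bibitem{FS} G.B. Folland, E.M. Stein, {\it Hardy Spaces on Homogeneous Groups}, Princeton University Press, Princeton, 1982.

\bibitem{FM} L. Fontana, C. Morpurgo, {\it Sharp Moser--Trudinger inequalities for the Laplacian without boundary conditions}, J. Funct. Anal. {\bf 262} (2012), 2231--2271.

\bibitem{HK} P. Haj\l asz, P. Koskela, {\it Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. {\bf 145} (2000), no. 688.

\bibitem{He} J. Heinonen, {\it Lectures on Analysis on Metric Spaces}, Springer, New York, 2001.

\bibitem{KLMS} S. Kumar, N. Lam, D.K. Mahanta, A. Sarkar, {\it Sharp constants and maximizers for weighted Moser--Trudinger inequalities on the Heisenberg group}, arXiv:2611.10900.

\bibitem{LL} N. Lam, G. Lu, {\it Sharp Moser--Trudinger inequality on the Heisenberg group at the critical case and applications}, Adv. Math. {\bf 231} (2012), 3259--3287.

\bibitem{LLZ} N. Lam, G. Lu, L. Zhang, {\it Equivalence of critical and subcritical sharp Trudinger--Moser--Adams inequalities}, Rev. Mat. Iberoam. {\bf 33} (2017), 1219--1246.

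\bibitem{Le} M. Leckband, {\it Moser's inequality on the ball $B^n$ for functions with mean value zero}, Comm. Pure Appl. Math. {\bf 58} (2005), 789--798.

\bibitem{LiLiu} Y. Li, P. Liu, {\it A Moser--Trudinger inequality on the boundary of a compact Riemann surface}, Math. Z. {\bf 250} (2005), 363--386.

\bibitem{MM} R. Monti, D. Morbidelli, {\it Regular domains in homogeneous groups}, Trans. Amer. Math. Soc. {\bf 357} (2005), 2975--3011.

\bibitem{Moser} J. Moser, {\it A sharp form of an inequality by N. Trudinger}, Indiana Univ. Math. J. {\bf 20} (1970/71), 1077--1092.

\bibitem{SS} I. Shafrir, D. Spector, {\it Best constants for two families of higher order critical Sobolev embeddings}, Nonlinear Anal. {\bf 177} (2018), 753--769.

\end{thebibliography}
\end{document}
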